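\documentclass[12pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathscr A}
\newcommand{\UA}{\mathbb A}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Residual continuity of attractors: weak hypotheses and sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoang, Olson and Robinson proved that pullback and uniform attractors
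depend continuously on a parameter at a residual set of its values.
We remove their compactness assumptions and separate the roles of the
remaining ones. A common bound on the attractors gives residual upper
semicontinuity as soon as each individual solution is continuous in the
parameter. Continuity that is uniform over bounded sets of initial data
gives residual lower semicontinuity of pullback attractors that are bounded
in the past, with no common bound. In a separable normed space the solutions
need only be weakly continuous in the parameter, and the attractors still
converge in norm, locally uniformly in time. Examples show that these
hypotheses cannot be dropped. The size of the exceptional set is also
optimal: for the non-autonomous Lorenz equations every meagre $F_\sigma$ set
of Prandtl numbers in $(1,\infty)$ occurs as the exact set of
discontinuities, and there is a polynomial vector field on $\R^9$ whose
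global attractor is discontinuous outside a parameter set of Hausdorff
dimension zero. We apply the positive results to the two-dimensional
Navier--Stokes equations with weakly convergent forces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Much of what is known about dissipative equations at large times is
expressed in terms of attractors; see Babin and Vishik \cite{BV}, Hale
\cite{Hale} and Temam \cite{Temam} for autonomous equations, and Carvalho et
al.\ \cite{CLR} and Chepyzhov and Vishik \cite{CV} for non-autonomous ones.
When the equation contains a parameter $\lambda\in\Lambda$, one would like
its attractor $\A_\lambda$ to move continuously in the phase space $(X,d)$.
Put
$$
\rho(A,C)=\sup_{a\in A}\inf_{c\in C}d(a,c),\qquad
\Delta(A,C)=\max\{\rho(A,C),\rho(C,A)\}.
$$
The attractors are \emph{upper semicontinuous} at $\lambda_0$ if
$\rho(\A_\lambda,\A_{\lambda_0})\to0$ as $\lambda\to\lambda_0$, and
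\emph{lower semicontinuous} if $\rho(\A_{\lambda_0},\A_\lambda)\to0$.

Proofs of lower semicontinuity at a prescribed parameter use either
structural information, as in Hale and Raugel \cite{HR}, or a uniform rate
of attraction, as in Li and Kloeden \cite{LK}. Babin and Pilyugin \cite{BP}
discovered that neither is needed at parameters that are typical in the
sense of Baire category. Hoang, Olson and Robinson gave a direct proof of
this in \cite{HOR1} and treated non-autonomous systems in \cite{HOR2}. For a
family of processes $S_\lambda(t,s)$ they use the following conditions:
\begin{itemize}
\item[(L1)] each $S_\lambda$ has a pullback attractor $\A_\lambda(\cdot)$;
\item[(L2)] one bounded set contains $\A_\lambda(t)$ for all $\lambda$ and $t$;
\item[(L3)] for fixed $t\ge s$, the map $\lambda\mapsto S_\lambda(t,s)x$ is
continuous, uniformly as $x$ ranges over any bounded set.
\end{itemize}
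Writing \emph{compact} for \emph{bounded} gives conditions (L2$'$) and
(L3$'$). Their main result is the following.

\begin{theorem}[{\cite[Theorem 3.3]{HOR2}}]\label{old}
Let $\Lambda$ and $X$ be complete metric spaces and assume {\rm(L1)}. Assume
also either {\rm(L2$'$)} and {\rm(L3$'$)}, or else {\rm(L2)}, {\rm(L3)} and
that for each $t$ every parameter has a neighbourhood $U$ such that
\begin{equation}\label{E}
\textstyle\bigcup_{\lambda\in U}\A_\lambda(t)\quad\text{is relatively compact.}
\end{equation}
Then all the maps $\lambda\mapsto\A_\lambda(t)$, $t\in\R$, are continuous at
the points of one residual set.
\end{theorem}

The closest later result known to us is due to Li and Yang
\cite[Theorem 2.4]{LY}. They allow the phase space and the set in (L2) to
depend on time, and require either that set or $\Lambda$ to be compact.
Glendinning and Simpson \cite{GS} adapt the method to local attractors, and
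Zelik \cite[Section 8]{Zelik} surveys the subject. In \cite{HOR1,HOR2,LY}
the solutions must be continuous in $\lambda$ in the metric of $X$,
uniformly over a set that contains all the attractors. This forces upper
semicontinuity at every parameter.

Our purpose is to go beyond that situation and to find where residual
continuity ends. We introduce two weaker conditions:
\begin{itemize}
\item[(L2$^\circ$)] for each $\lambda$ separately,
$\bigcup_{t\le0}\A_\lambda(t)$ is bounded;
\item[(L3$^\circ$)] for each $x$ and $t\ge s$ separately,
$\lambda\mapsto S_\lambda(t,s)x$ is continuous.
\end{itemize}
Given (L1), the following table lists exactly which semicontinuity
properties must hold at a residual set of parameters.
\begin{center}
\begin{tabular}{c|ccc}
 & (L3) & (L3$'$) & (L3$^\circ$)\\ \hline
(L2$'$) & both & both & upper\\
(L2) & both & upper & upper\\
(L2$^\circ$) & lower & neither & neither
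\end{tabular}
\end{center}
Condition \eqref{E} is never needed, and the convergence is uniform on
bounded time intervals. Moreover, in a separable normed space the positive
entries remain true, with conclusions in norm, when the continuity in
(L3), (L3$'$) or (L3$^\circ$) is only \emph{weak} continuity.

Section~\ref{prelim} contains the category argument, Theorem~\ref{cat},
which takes the place of Baire's theorem on pointwise limits of continuous
maps. In Section~\ref{pullback} we prove our main results on pullback
attractors, Theorems~\ref{general} and~\ref{main}. Section~\ref{uniform}
treats uniform attractors and removes the common compact absorbing set
assumed in \cite[Theorem 4.1]{HOR2}. Section~\ref{sharp} proves the negative
entries of the table. It also shows, in Theorem~\ref{poly}, that continuity
can fail at almost every parameter of an autonomous polynomial system. In
Section~\ref{apps} we return to the two equations studied in \cite{HOR2}.
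Theorem~\ref{lorenz} prescribes the set of discontinuities for the
non-autonomous Lorenz system, and Theorem~\ref{nse} gives residual
continuity for the Navier--Stokes equations in a setting where even upper
semicontinuity can fail.

Large sets of discontinuities are familiar for pinched skew products, where
the attractor is regarded as a function of the base point; see Keller
\cite{Keller} and Caraballo, Langa and Obaya \cite{CLO}.
Theorems~\ref{poly} and~\ref{lorenz} use a similar collapse of the attractor
at a dense set of parameters, but the parameter is now a constant
coefficient in the equation.

\section{Preliminaries}\label{prelim}

From now on $\Lambda$ is any topological space and $(X,d)$ is any non-empty
metric space. A subset of $\Lambda$ is \emph{meagre} if it is a countable
union of nowhere dense sets, and \emph{residual} if its complement is
meagre. Residual sets are dense when $\Lambda$ is a Baire space, for
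instance a complete metric space. We use $\rho$ and $\Delta$ for arbitrary
non-empty sets. They take values in $[0,\infty]$ and obey the triangle
inequality.

\begin{definition}
A \emph{process} is a family of maps $S(t,s)\colon X\to X$, $t\ge s$, with
$S(s,s)={\rm id}$ and $S(t,\tau)S(\tau,s)=S(t,s)$, such that
$(t,x)\mapsto S(t,s)x$ is continuous for each $s$. Its \emph{pullback
attractor} is the smallest family of compact sets $\A(t)$ that is invariant,
$S(t,s)\A(s)=\A(t)$, and satisfies $\rho(S(t,s)B,\A(t))\to0$ as
$s\to-\infty$ for all $t$ and all bounded $B$.

A set $C$ is \emph{uniformly attracting} if
$\sup_s\rho(S(s+t,s)B,C)\to0$ as $t\to\infty$ for all bounded $B$. It is
\emph{uniformly absorbing} if for each bounded $B$ there is $t_B$ such that
$S(s+t,s)B\subseteq C$ for all $t\ge t_B$ and $s\in\R$. The \emph{uniform
attractor} $\UA$ is the minimal compact uniformly attracting set.
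\end{definition}

The next definition lets us treat strong and weak continuity together.

\begin{definition}
A family $\PP$ of pseudometrics on $X$ is \emph{admissible} if either
$\PP=\{d\}$, or $X$ is separable and $d=\sup_{p\in\PP}p$. A set $\Phi$ of
maps $\Lambda\to X$ is \emph{$\PP$-equicontinuous} if
$$
\lim_{\lambda\to\lambda_0}\ \sup_{\varphi\in\Phi}
p\big(\varphi(\lambda),\varphi(\lambda_0)\big)=0
\qquad\text{for each }p\in\PP\text{ and }\lambda_0\in\Lambda.
$$
A map $\varphi$ is \emph{$\PP$-continuous} if this holds for
$\Phi=\{\varphi\}$.
\end{definition}

If $X$ is a separable subset of a normed space, the pseudometrics
$|\ell(x-y)|$, with $\ell$ in the dual unit ball, form an admissible family,
and $\PP$-continuity is weak continuity. Any norming set of functionals will
also do. In $H^1_0$, for example, one may integrate against test functions,
so that a stability estimate in $L^2$ suffices. We fix an admissible family
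$\PP$ until the end of Section~\ref{uniform}.

The following theorem draws on classical ideas. Counting separated points in
order to avoid separability goes back to Fort \cite{Fort}, and the passage
from weak to norm continuity at typical points is in the spirit of Namioka
\cite{Namioka}. See also Pinheiro \cite{Pinheiro} for residual upper
semicontinuity of $\omega$-limit sets as functions of the initial point.

\begin{theorem}\label{cat}
For each real $r\ge0$ let $\Phi_r$ be a non-empty set of $\PP$-continuous
maps $\Lambda\to X$, and put
$G_r(\lambda)=\{\varphi(\lambda):\varphi\in\Phi_r\}$. There is a residual set
$\Lambda_*$ such that the following hold for every $\lambda_0\in\Lambda_*$
and every non-empty compact $K\subseteq X$.
\begin{itemize}
\item[\rm(a)] If $\rho(G_r(\lambda_0),K)\to0$ as $r\to\infty$, then
$\rho(G_r(\lambda),K)\to0$ as $(\lambda,r)\to(\lambda_0,\infty)$.
\item[\rm(b)] If each $\Phi_r$ is $\PP$-equicontinuous and
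$\Delta(G_r(\lambda_0),K)\to0$ as $r\to\infty$, then
$\Delta(G_r(\lambda),K)\to0$ as $(\lambda,r)\to(\lambda_0,\infty)$.
\end{itemize}
\end{theorem}

\begin{proof}
We shall list countably many closed subsets of $\Lambda$, independent of
$\lambda_0$ and $K$, and let $\Lambda_*$ be the complement of the union of
their boundaries. The boundary of a closed set is nowhere dense, so
$\Lambda_*$ is residual. A listed set that contains a point
$\lambda_0\in\Lambda_*$ is a neighbourhood of $\lambda_0$. Below, $\eps$ is a
positive rational, $N\in\N$, and
$T_N(\lambda)=\bigcup_{r\ge N}G_r(\lambda)$.

\emph{Part (a) when $X$ is separable.} Fix a countable dense set
$Q\subseteq X$ and list the sets
\begin{equation}\label{E1}
\{\lambda:\rho(T_N(\lambda),F)\le\eps\},\qquad
F\subseteq Q\text{ finite and non-empty}.
\end{equation}
Each function
$\lambda\mapsto d(\varphi(\lambda),y)=\sup_pp(\varphi(\lambda),y)$ is lower
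semicontinuous. This property survives a minimum over $y\in F$ and a
supremum over $\varphi$, so the sets \eqref{E1} are closed. Given $\eps$,
choose $F$ with $\Delta(F,K)\le\eps/2$ and $N$ with
$\rho(T_N(\lambda_0),K)\le\eps/2$. Then \eqref{E1} is a neighbourhood of
$\lambda_0$, and on it $\rho(T_N(\lambda),K)\le2\eps$.

\emph{Part (a) when $\PP=\{d\}$.} Call a set $\eps$-separated if distinct
points of it are at distance greater than $\eps$. Let $n_{N,\eps}(\lambda)$
be the supremum of the cardinalities of the finite $\eps$-separated subsets
of $T_N(\lambda)$. The values of finitely many continuous maps remain
$\eps$-separated under small changes of $\lambda$. Hence the sets
$\{\lambda:n_{N,\eps}(\lambda)\le m\}$, $m\in\N$, are closed, and we list
them.

Given $\eps$, choose $N$ with $\rho(T_N(\lambda_0),K)<\eps/4$. Finitely many
balls of radius $\eps/2$ cover $T_N(\lambda_0)$, so
$m=n_{N,\eps}(\lambda_0)$ is finite. Take
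$\varphi_1,\dots,\varphi_m\in\bigcup_{r\ge N}\Phi_r$ whose values at
$\lambda_0$ form an $\eps$-separated set of $m$ points. For $\lambda$ near
$\lambda_0$ the same is true of their values at $\lambda$, and moreover
$d(\varphi_i(\lambda),\varphi_i(\lambda_0))<\eps$ and
$n_{N,\eps}(\lambda)\le m$. Every point of $T_N(\lambda)$ must then be within
$\eps$ of some $\varphi_i(\lambda)$. Thus $\rho(T_N(\lambda),K)\le3\eps$.

\emph{Part (b).} There are pseudometrics $p_1\le p_2\le\cdots$, each a
maximum of finitely many members of $\PP$, that converge pointwise to $d$.
This is trivial if $\PP=\{d\}$. In the separable case arrange it on
$Q\times Q$; it extends to $X\times X$ because $p_j\le d$. Let $\Delta_j$ be
the Hausdorff distance formed with $p_j$. By equicontinuity, for fixed $j$
and $r$,
\begin{equation}\label{Gj}
\Delta_j(G_r(\lambda),G_r(\mu))\to0\quad\text{as }\lambda\to\mu,
\qquad\text{for every }\mu\in\Lambda.
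\end{equation}
The triangle inequality now shows that the sets
\begin{equation}\label{E2}
\{\lambda:\Delta_j(G_r(\lambda),G_N(\lambda))\le\eps\text{ for all }r\ge N\}
\end{equation}
are closed. We add them to the list.

Given $j$ and $\eps$, choose $N$ with $\Delta(G_r(\lambda_0),K)\le\eps/2$ for
$r\ge N$. Then \eqref{E2} is a neighbourhood of $\lambda_0$. Using \eqref{Gj}
for the single index $N$, we get $\Delta_j(G_r(\lambda),K)\le3\eps$ for all
$r\ge N$ and all $\lambda$ near $\lambda_0$. Hence, for every $j$,
\begin{equation}\label{weaklim}
\Delta_j(G_r(\lambda),K)\to0\qquad\text{as }(\lambda,r)\to(\lambda_0,\infty).
\end{equation}

Finally, given $\eps$, Dini's theorem provides $j$ such that $d\le p_j+\eps$
on $K\times K$. Let $(\lambda,r)$ be close to $(\lambda_0,\infty)$. For any
$a\in K$, \eqref{weaklim} gives $y\in G_r(\lambda)$ with $p_j(a,y)<\eps$, and
part (a) gives $a'\in K$ with $d(y,a')<\eps$. Then $p_j(a,a')<2\eps$, so
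$d(a,a')<3\eps$ and $d(a,y)<4\eps$. Therefore
$\rho(K,G_r(\lambda))\le4\eps$, which together with (a) proves (b).
\end{proof}

\section{Residual continuity of pullback attractors}\label{pullback}

We are interested in the following two properties of a parameter
$\lambda_0$:
\begin{align}
\lim_{\lambda\to\lambda_0}\ \sup_{|t|\le T}
\rho\big(\A_\lambda(t),\A_{\lambda_0}(t)\big)&=0
\qquad\text{for every }T>0,\label{usc}\\
\lim_{\lambda\to\lambda_0}\ \sup_{|t|\le T}
\rho\big(\A_{\lambda_0}(t),\A_\lambda(t)\big)&=0
\qquad\text{for every }T>0.\label{lsc}
\end{align}
In order to include attractors of tempered families, we first work with
arbitrary non-empty sets $D(s)\subseteq X$, given for $s\le s_0$. Consider
the conditions:
\begin{itemize}
\item[(H1)] for each $\lambda$, $\A_\lambda(\cdot)$ is an
$S_\lambda$-invariant family of non-empty compact sets, and
$\rho(S_\lambda(t,s)D(s),\A_\lambda(t))\to0$ as $s\to-\infty$ for every $t$;
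\item[(H2)] for $s\le s_0$, $t\ge s$ and $x\in D(s)$, the map
$\lambda\mapsto S_\lambda(t,s)x$ is $\PP$-continuous;
\item[(H3)] for fixed $s\le s_0$ and $t\ge s$, these maps are
$\PP$-equicontinuous as $x$ ranges over $D(s)$.
\end{itemize}
Let $\Lambda_D$ be the set of those $\lambda$ for which
$\A_\lambda(s)\subseteq D(s)$ for all sufficiently negative $s$. The
threshold may depend on $\lambda$.

\begin{theorem}\label{general}
Assume {\rm(H1)} and {\rm(H2)}. There is a residual set $\Lambda_*$ such that
\begin{itemize}
\item[\rm(a)] \eqref{usc} holds at every $\lambda_0\in\Lambda_*$ in the
interior of $\Lambda_D$;
\item[\rm(b)] under {\rm(H3)}, \eqref{lsc} holds at every
$\lambda_0\in\Lambda_*\cap\Lambda_D$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an integer $m>|s_0|$ and let $J=[-m,m]$. Give $J\times X\times X$ the
maximum metric. The pseudometrics $\max\{|t-t'|,p(x,x'),p(y,y')\}$,
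$p\in\PP$, form an admissible family on this space. For $s\le-m$ put
$$
G_s(\lambda)=S_\lambda(-m,s)D(s),\qquad
\widehat G_s(\lambda)=\big\{(t,y,S_\lambda(t,-m)y):t\in J,\ y\in G_s(\lambda)\big\}.
$$
The second set consists of the values of the maps
$\lambda\mapsto(t,S_\lambda(-m,s)x,S_\lambda(t,s)x)$ with $t\in J$ and
$x\in D(s)$. By (H2), Theorem~\ref{cat} applies to both families, with
$r=-m-s$. Let $\Lambda_*$ be the intersection, over all $m$, of the resulting
residual sets.

Let $\lambda_0\in\Lambda_*$. Write $K=\A_{\lambda_0}(-m)$ and
$\Psi(t,y)=S_{\lambda_0}(t,-m)y$, so that $\Psi(t,K)=\A_{\lambda_0}(t)$. The
set $\widehat K=\{(t,a,\Psi(t,a)):t\in J,\ a\in K\}$ is compact. If
$s_n\to-\infty$, $t_n\in J$ and $y_n\in G_{s_n}(\lambda_0)$, then by (H1) a
subsequence of $(t_n,y_n)$ converges to a point of $J\times K$. As $\Psi$ is
continuous, it follows that $\rho(\widehat G_s(\lambda_0),\widehat K)\to0$.

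Given $\eps>0$, choose $\delta\in(0,\eps)$ such that
$d(\Psi(t,a),\Psi(t',a'))<\eps$ for all $(t,a),(t',a')\in J\times K$ with
$|t-t'|<\delta$ and $d(a,a')<2\delta$. By Theorem~\ref{cat}(a) there are a
neighbourhood $U$ of $\lambda_0$ and a time $s_1$ such that
$\rho(\widehat G_s(\lambda),\widehat K)<\delta$ for $\lambda\in U$ and
$s\le s_1$. For such $\lambda$ and $s$, and for $t\in J$,
$y\in G_s(\lambda)$ and $a\in K$, we claim that
\begin{equation}\label{track}
d(y,a)<\delta\quad\Longrightarrow\quad
d\big(S_\lambda(t,-m)y,\Psi(t,a)\big)<2\eps.
\end{equation}
Indeed, $(t,y,S_\lambda(t,-m)y)$ is at distance less than $\delta$ from some
$(t',a',\Psi(t',a'))\in\widehat K$. Then $|t-t'|<\delta$ and
$d(a,a')<2\delta$, and the claim follows from the choice of $\delta$.

For every $y\in G_s(\lambda)$ there is $a\in K$ with $d(y,a)<\delta$. So
\eqref{track} gives
\begin{equation}\label{up}
\rho\big(S_\lambda(t,s)D(s),\A_{\lambda_0}(t)\big)\le2\eps
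\qquad(\lambda\in U,\ s\le s_1,\ t\in J).
\end{equation}
If $\lambda\in U\cap\Lambda_D$, choose $s\le s_1$ with
$\A_\lambda(s)\subseteq D(s)$. Invariance and \eqref{up} yield
$\rho(\A_\lambda(t),\A_{\lambda_0}(t))\le2\eps$ for all $t\in J$. This proves
(a).

Now assume (H3) and $\lambda_0\in\Lambda_D$. Then
$K\subseteq G_s(\lambda_0)$ for all sufficiently negative $s$, so
$\Delta(G_s(\lambda_0),K)\to0$. By Theorem~\ref{cat}(b), after decreasing $U$
and $s_1$, for every $a\in K$ there is $y\in G_s(\lambda)$ with
$d(y,a)<\delta$. So \eqref{track} gives
$$
\rho\big(\A_{\lambda_0}(t),S_\lambda(t,s)D(s)\big)\le2\eps
\qquad(\lambda\in U,\ s\le s_1,\ t\in J).
$$
Keep $\lambda$ and $t$ fixed and let $s\to-\infty$. By (H1) we obtain
$\rho(\A_{\lambda_0}(t),\A_\lambda(t))\le2\eps$, whether or not $\lambda$
belongs to $\Lambda_D$.
\end{proof}

With $\PP=\{d\}$ and $\Lambda_D=\Lambda$ this gives, for processes on a fixed
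phase space, the conclusion of \cite[Theorem 2.4]{LY} without either of its
compactness alternatives. Taking $D$ independent of time gives our
improvement of Theorem~\ref{old}.

\begin{theorem}\label{main}
Let $\Lambda$ be a topological space and $X$ a metric space, and assume
{\rm(L1)}. In {\rm(L3)}, {\rm(L3$'$)} and {\rm(L3$^\circ$)}, let continuity
be understood with respect to any admissible family $\PP$.
\begin{itemize}
\item[\rm(i)] Under {\rm(L2)} and {\rm(L3$^\circ$)}, property \eqref{usc}
holds on a residual set.
\item[\rm(ii)] Under {\rm(L2$^\circ$)} and {\rm(L3)}, property \eqref{lsc}
holds on a residual set.
\item[\rm(iii)] Under {\rm(L2)} and {\rm(L3)}, or under {\rm(L2$'$)} and
{\rm(L3$'$)}, both hold on a residual set $\Lambda_*$. The map
$(\lambda,t)\mapsto\A_\lambda(t)$ is then jointly continuous for $\Delta$ at
every point of $\Lambda_*\times\R$.
\end{itemize}
It is enough that {\rm(L2)} hold in a neighbourhood of each parameter.
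\end{theorem}

\begin{proof}
Fix $x_0\in X$. Apply Theorem~\ref{general} with $D(s)=B_k$, the ball of
radius $k\in\N$ about $x_0$, and intersect the residual sets. If (L2) holds
locally, every parameter is interior to some $\Lambda_{B_k}$. If
(L2$^\circ$) holds, every parameter belongs to some $\Lambda_{B_k}$. This
proves (i), (ii) and the first case of (iii). In the second case take for
$D(s)$ the compact set in (L2$'$). Joint continuity follows because
$t\mapsto\A_{\lambda_0}(t)$ is continuous, by the uniform continuity of
$\Psi$ on $J\times K$ in the preceding proof.
\end{proof}

In a reflexive space the continuity hypothesis reduces to the statement that
weak limits of solutions are solutions.

\begin{corollary}\label{reflexive}
Let $X$ be a separable reflexive Banach space and $\Lambda$ a metric space.
Assume {\rm(L1)}, that {\rm(L2)} holds locally, and that for all $t\ge s$
\begin{equation}\label{ww}
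\lambda_n\to\lambda,\quad x_n\rightharpoonup x\qquad\Longrightarrow\qquad
S_{\lambda_n}(t,s)x_n\rightharpoonup S_\lambda(t,s)x.
\end{equation}
Then \eqref{usc} and \eqref{lsc} hold, in the norm of $X$, on a residual set.
\end{corollary}

\begin{proof}
We check (L3) for the pseudometrics $|\ell(x-y)|$. If it failed, there would
be a functional $\ell$, parameters $\lambda_n\to\lambda$ and a bounded
sequence $x_n$ with
$|\ell(S_{\lambda_n}(t,s)x_n-S_\lambda(t,s)x_n)|\ge\eps>0$. Along a
subsequence $x_n\rightharpoonup x$. By \eqref{ww} both terms then converge
weakly to $S_\lambda(t,s)x$, a contradiction.
\end{proof}

\section{Residual continuity of uniform attractors}\label{uniform}

In this section each $S_\lambda$ is assumed to have a uniform attractor
$\UA_\lambda$. For a non-empty bounded set $D$ consider the conditions:
\begin{itemize}
\item[(U1)] for $t\ge s$ and $x\in D$, the map
$\lambda\mapsto S_\lambda(t,s)x$ is $\PP$-continuous;
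\item[(U2)] for each $r>0$, the maps $\lambda\mapsto S_\lambda(s+r,s)x$ with
$s\in\R$ and $x\in D$ are $\PP$-equicontinuous.
\end{itemize}
Let $\Lambda^D$ be the set of $\lambda$ for which $D$ is uniformly absorbing.

\begin{theorem}\label{unif}
Under {\rm(U1)} there is a residual set $\Lambda_*$ such that $\UA_\lambda$
is upper semicontinuous at each point of $\Lambda_*$ interior to $\Lambda^D$.
Under {\rm(U2)} it is also lower semicontinuous at each point of
$\Lambda_*\cap\Lambda^D$.
\end{theorem}

\begin{proof}
Let $\Lambda_*$ be given by Theorem~\ref{cat} for
$G_r(\lambda)=\bigcup_{s\in\R}S_\lambda(s+r,s)D$. By uniform attraction,
\begin{equation}\label{ua}
\rho(G_r(\lambda),\UA_\lambda)\to0\quad\text{as }r\to\infty,
\qquad\text{for every }\lambda\in\Lambda.
\end{equation}
Every closed uniformly attracting set $C$ contains $\UA_\lambda$. Indeed, if
$x_n$ is bounded and $t_n\to\infty$, a subsequence of
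$S_\lambda(s_n+t_n,s_n)x_n$ converges to a point of $C\cap\UA_\lambda$. This
compact set is therefore uniformly attracting, and minimality applies. If
$\lambda\in\Lambda^D$, the identity
$S_\lambda(s+t,s)=S_\lambda(s+t,s+t-r)S_\lambda(s+t-r,s)$ shows that
$G_r(\lambda)$ is uniformly absorbing. Hence
\begin{equation}\label{ub}
\UA_\lambda\subseteq\overline{G_r(\lambda)}
\qquad\text{for all }r\ge0\text{ and }\lambda\in\Lambda^D.
\end{equation}

For $\lambda_0\in\Lambda_*$, Theorem~\ref{cat}(a) and \eqref{ua} give
$\rho(G_r(\lambda),\UA_{\lambda_0})\to0$ as
$(\lambda,r)\to(\lambda_0,\infty)$. With \eqref{ub} this proves the first
assertion. If also $\lambda_0\in\Lambda^D$, then
$\Delta(G_r(\lambda_0),\UA_{\lambda_0})\to0$ by \eqref{ua} and \eqref{ub}.
Under (U2), Theorem~\ref{cat}(b) gives, for any $\eps>0$,
$\rho(\UA_{\lambda_0},G_r(\lambda))\le\eps$ for $\lambda$ near $\lambda_0$
and all large $r$. Letting $r\to\infty$ and using \eqref{ua}, we get
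$\rho(\UA_{\lambda_0},\UA_\lambda)\le\eps$.
\end{proof}

Theorem 4.1 of \cite{HOR2} is the case in which (U2) holds with $\PP=\{d\}$,
$D$ is compact and $\Lambda^D=\Lambda$. Without a common absorbing set we
obtain a necessary and sufficient condition. It applies in particular to
global attractors of semigroups.

\begin{corollary}\label{iff}
Suppose that {\rm(U1)} holds for all bounded $D$. Then, for $\lambda_0$ in a
residual set, $\UA_\lambda$ is upper semicontinuous at $\lambda_0$ if and
only if $\bigcup_{\lambda\in U}\UA_\lambda$ is bounded for some neighbourhood
$U$ of $\lambda_0$. If {\rm(U2)} holds for all bounded $D$, then
$\UA_\lambda$ is lower semicontinuous at a residual set, with no further
assumption.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{unif} to each ball $B_k$, noting that
$\lambda\in\Lambda^{B_k}$ whenever $\UA_\lambda\subseteq B_{k-1}$.
Conversely, upper semicontinuity at $\lambda_0$ clearly implies boundedness
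near $\lambda_0$.
\end{proof}

\section{Sharpness of the hypotheses and of the conclusion}\label{sharp}

Unless stated otherwise, $\PP=\{d\}$ in this section. The first two examples
are autonomous, so their global, pullback and uniform attractors coincide.
Together they establish all the negative assertions in the table of the
introduction.

\begin{example}[Failure of lower semicontinuity]\label{ex1}
Let $B$ be the closed unit ball of real $\ell^2$ with the norm metric. Let
$B_w$ be the same set with the metric $\sum_{k\ge1}2^{-k}|x_k-y_k|$, which is
compact, induces the weak topology and is dominated by the norm. Take
$\Lambda=B_w$. The equation $x'=-(1-\langle x,\lambda\rangle)x$ generates the
semigroup
$$
S_\lambda(t)x=\frac{x}{1+(e^t-1)(1-\langle x,\lambda\rangle)},
$$
which is continuous both on $X=B$ and on $X=B_w$. If $\|\lambda\|<1$ its
attractor is $\{0\}$. If $\|\lambda\|=1$, the segment
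$I_\lambda=\{\theta\lambda:0\le\theta\le1\}$ is invariant. With
$\delta=\|x-\lambda\|$ we have $1-\langle x,\lambda\rangle\ge\delta^2/2$, so
the distance from $S_\lambda(t)x$ to $I_\lambda$ is at most
$$
\frac{\delta}{1+(e^t-1)\delta^2/2}\le\frac1{\sqrt{2(e^t-1)}}.
$$
Thus the attractor is $I_\lambda$, and lower semicontinuity fails at every
point of the unit sphere. The sphere is residual in $\Lambda$, since each
ball $\{\|\lambda\|\le1-1/n\}$ is closed with empty interior.

For $X=B$, conditions (L2) and (L3$'$) hold, because bounded weakly
convergent sequences of functionals converge uniformly on compact sets. For
$X=B_w$, conditions (L2$'$) and (L3$^\circ$) hold.
\end{example}

\begin{example}[Failure of upper semicontinuity]\label{ex2}
Let $\Lambda=X=\R$ and enumerate the rationals as $q_1,q_2,\dots$. Choose a
smooth $g\ge0$ on $\R^2$ that vanishes exactly on the closed set
$\{(q_k,k):k\ge1\}$. The attractor of $x'=-g(\lambda,x)x$ is $[0,k]$ for
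$\lambda=q_k$ and $\{0\}$ for irrational $\lambda$. Conditions (L2$^\circ$)
and (L3) hold, but the attractors are nowhere upper semicontinuous.
\end{example}

We shall use repeatedly that the Liouville numbers form a dense $G_\delta$
set of Hausdorff dimension zero \cite[Chapter 2]{Oxtoby}. In the next two
examples $\Lambda=X=\R$ and
$$
e_\lambda(\tau)=\tau^4(\sin^2\pi\tau+\sin^2\pi\lambda\tau).
$$
If $\lambda$ is a quadratic irrational, then $|q\lambda-p|\ge c/|q|$ for all
integers $p$ and $q\ne0$, whence $e_\lambda(\tau)\ge c'\tau^2$ for
$|\tau|\ge1$. If $\lambda$ is a Liouville number, then
$e_\lambda(\pm n_j)\to0$ for some integers $n_j\to\infty$.

\begin{example}[Attractors that are unbounded in the past]
Let $T(t)$ be the semigroup of $y'=-h(y)$, where $h$ is smooth, $h=0$ on
$[-1,1]$ and $yh(y)>0$ elsewhere. With $g_\lambda=1+e_\lambda$ put
$$
S_\lambda(t,s)x=g_\lambda(t)\,T(t-s)\big(x/g_\lambda(s)\big).
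$$
The intervals $[-g_\lambda(t),g_\lambda(t)]$ are invariant and pullback
attracting. If $g_\lambda(s_j)\le M$ for some $s_j\to-\infty$, they lie in
$S_\lambda(t,s_j)[-M,M]$ and so form the pullback attractor. Otherwise
$g_\lambda(s)\to\infty$ as $s\to-\infty$, and the pullback attractor is
$\{0\}$. Thus (L1), (L3) and even \eqref{E} hold, but lower semicontinuity
fails at every Liouville number. So (L2$^\circ$) cannot be omitted from
Theorem~\ref{main}(ii).
\end{example}

\begin{example}[Non-uniformity in the initial time]
Consider
$$
x'=-\big((x-1)^2+a_\lambda(t)\big)x,\qquad
a_\lambda(t)=e_\lambda\big(1+\log(1+t^2)\big).
$$
Condition (L3) holds. The compact set $[-1,2]$ is uniformly absorbing for all
$\lambda$, so $\UA_\lambda$ exists \cite{CV}. For a quadratic irrational,
$\inf a_\lambda>0$ and $\UA_\lambda=\{0\}$. For a Liouville number,
$a_\lambda(t_j)\to0$ for some $t_j\to\infty$. As $a_\lambda'(t)\to0$, it
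follows that $S_\lambda(t_j+t,t_j)1\to1$ for each $t$, so $1\in\UA_\lambda$.
Hence the uniformity in $s$ in (U2) is needed for lower semicontinuity.
\end{example}

\begin{example}[Separability and bounded time intervals]
Let $\Lambda=[1,2]$. On complex $\ell^\infty$, the equation
$x'=-x+(e^{ik\lambda})_{k\ge1}$ satisfies (L2), and it satisfies (L3) for the
pseudometrics $|x_k-y_k|$, whose supremum is $d$. Its attractors are single
points at mutual distance at least $1$. So separability cannot be dropped
from the definition of an admissible family.

The pullback attractor of $x'=-x+\cos\lambda t$ on $\R$ is a sinusoid of
frequency $\lambda$ and amplitude at least $5^{-1/2}$. The difference of two
distinct such sinusoids has mean square at least $1/5$. So one cannot take
$T=\infty$ in \eqref{usc} or \eqref{lsc}.
\end{example}

One might still hope that, for equations given by simple formulae, the
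discontinuities form a countable set, or at least a null set. This is false.

\begin{theorem}\label{poly}
There are polynomial vector fields $F_0$ and $F_1$ on $\R^9$ such that, for
every $\lambda>0$, the equation $x'=F_0(x)+\lambda F_1(x)$ has a global
attractor $\A_\lambda$ contained in a fixed compact set, and $\A_\lambda$
fails to be lower semicontinuous at every irrational $\lambda$ that is not a
Liouville number. In particular, the set of points of continuity has
Hausdorff dimension zero.
\end{theorem}

\begin{proof}
Use coordinates $(u_1,\dots,u_4,z)\in\mathbb C^4\times\R$ and set
$$
P=|2-u_1|^2|2-u_2|^2,\quad Q=u_1u_2(2-\bar u_1)(2-\bar u_2),\quad
h=|u_1u_2|^2(\im u_3\,\im u_4)^2.
$$
The system is
$$
u_j'=(1-|u_j|^2+i\Omega_j)u_j\quad(1\le j\le4),\qquad z'=(h-z^2)z,
$$
where
$$
\Omega_1=P,\qquad\Omega_2=-\lambda P,\qquad
\Omega_3=\re Q\,\im u_3,\qquad\Omega_4=\im Q\,\im u_4.
$$
Since $|u_j|'=(1-|u_j|^2)|u_j|$, the compact set $\{|u_j|\le1,\ |z|\le1\}$
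attracts bounded sets. It therefore contains a global attractor, which is the
union of the bounded complete trajectories.

Consider a complete solution of the $u$-equations with all $|u_j|=1$. Here
$1\le P\le81$, and we introduce the time $\tau=\int_0^tP$. Then
$u_1=e^{i(\alpha+\tau)}$ and $u_2=e^{i(\beta-\lambda\tau)}$ for some
$\alpha,\beta$, and
$$
\frac QP=\frac{u_1}{2-u_1}\cdot\frac{u_2}{2-u_2}
=\sum_{m,n\ge1}2^{-m-n}e^{i(m\alpha+n\beta)}e^{i(m-\lambda n)\tau}.
$$
Let $Y(\tau)$ be the integral of this function from $0$ to $\tau$. The
argument $\phi$ of $u_3$ satisfies $\phi_\tau=(\re Y_\tau)\sin\phi$. So
either $\sin\phi\equiv0$ or $|\sin\phi|=\sech(c_3+\re Y)$ for a constant
$c_3$. The same applies to $u_4$ with $\im Y$. Thus either $h\equiv0$ or
\begin{equation}\label{h}
h=\sech^2(c_3+\re Y)\,\sech^2(c_4+\im Y).
\end{equation}

Let $\lambda=p/q$ in lowest terms. We claim that
$\int_{-\infty}^0h\dd t<\infty$ on every bounded complete trajectory. If some
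$|u_j|<1$, then $h\le|u_j|^2$ decays exponentially as $t\to-\infty$.
Otherwise $Q/P$ is periodic in $\tau$, with mean
$$
\sum_{k\ge1}\zeta^k=\frac{\zeta}{1-\zeta}\ne0,\qquad
\zeta=2^{-p-q}e^{i(p\alpha+q\beta)}.
$$
Then $|Y|$ grows linearly, and the claim follows from \eqref{h}. If $z$ did
not vanish on the trajectory, $w=z^{-2}$ would be a positive solution of
$w'=2-2hw$ on $\R$. With $H(t)=\int_{-\infty}^th$ we would have
$(we^{2H})'\ge2$, which is incompatible with positivity as $t\to-\infty$.
Hence $\A_\lambda\subseteq\{z=0\}$ for rational $\lambda$.

Now let $\lambda$ be irrational and not Liouville, so that
$|m-\lambda n|\ge cn^{-\kappa}$ for some $c,\kappa>0$. Termwise integration
shows that $Y$ is bounded. On the solution with $u(0)=(1,1,i,i)$, formula
\eqref{h} gives $h_0\le h\le1$ for some $h_0>0$. The function
$$
w(t)=2\int_{-\infty}^t\exp\Big(-2\int_s^th\Big)\dd s
$$
solves $w'=2-2hw$ and takes values in $[1,1/h_0]$. So $z=w^{-1/2}$ gives a
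bounded complete trajectory, and $\A_\lambda$ contains a point with $z>0$.
Approximating $\lambda$ by rationals finishes the proof.
\end{proof}

\section{Applications}\label{apps}

\subsection{The Lorenz system}

Consider the equations
\begin{equation}\label{Lor}
x'=\sigma(y-x),\qquad y'=r(t)x-y-xz,\qquad z'=-bz+xy,
\end{equation}
where $r$ is a fixed $C^1$ function with $r$ and $r'$ bounded. It is shown in
\cite[Section 6.1]{HOR2} that the pullback attractors $\A_{\sigma,b}(t)$
exist, that (L2$'$) and (L3$'$) hold on compact subsets of $(0,\infty)^2$,
and hence that the discontinuities of $(\sigma,b)\mapsto\A_{\sigma,b}(t)$
form a meagre set. Like the set of discontinuities of any map into a metric
space, it is also an $F_\sigma$ set. We show that, in the variable
$\sigma>1$, there is no other restriction.

\begin{theorem}\label{lorenz}
Let $M\subseteq(1,\infty)$ be any meagre $F_\sigma$ set. There is a smooth
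function $r$ with $|r-1|\le1/4$ and $|r'|\le1$ such that, for every $t\in\R$,
the set of discontinuities of $(\sigma,b)\mapsto\A_{\sigma,b}(t)$ in
$(1,\infty)\times(0,\infty)$ is exactly $M\times(0,\infty)$.
\end{theorem}

If $M$ consists of the non-Liouville numbers in $(1,\infty)$, the attractor
is discontinuous at almost every point of this region, including the
classical values $(10,8/3)$.

The proof rests on the linearization $\xi'=\sigma(\eta-\xi)$,
$\eta'=r\xi-\eta$ at the origin. In terms of $v=\eta/\xi-1$ it reads
$\xi'=\sigma v\xi$ and
\begin{equation}\label{ric}
v'=r-1-(1+\sigma)v-\sigma v^2.
\end{equation}
If $|r-1|\le\delta\le1/4$, the interval $[-\delta,\delta]$ is forward
invariant for \eqref{ric}. Two solutions in $[-1/4,1/4]$ approach each other
at least as fast as $e^{-t}$. So there is exactly one complete solution $v$
in $[-1/4,1/4]$. It satisfies $|v|\le\delta$, and it is periodic if $r$ is.
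From now on
\begin{equation}\label{xi}
\xi(t)=\exp\Big(-\sigma\int_t^0v\Big),\qquad\eta=(1+v)\xi.
\end{equation}

\begin{lemma}\label{crit}
Suppose that $|r-1|\le1/4$ and $r(t)\to1$ as $t\to-\infty$.
\begin{itemize}
\item[\rm(i)] If $\int_{-\infty}^0\xi^2<\infty$, then
$\A_{\sigma,b}(t)\ne\{0\}$ for all $t$.
\item[\rm(ii)] If $\limsup_{t\to-\infty}\xi(t)>0$, then
$\A_{\sigma,b}(t)=\{0\}$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The solution operators are injective and fix the origin, so the attractor
equals $\{0\}$ at all times or at none. Along any solution, $(x,y)$ satisfies
the linear system
\begin{equation}\label{coop}
x'=\sigma(y-x),\qquad y'=(r-z)x-y,
\end{equation}
which is cooperative, and so obeys the componentwise comparison principle,
while $z\le r$. If also $z\ge0$, then $(\xi,\eta)$ is a supersolution.

(i) Choose $\eps>0$ with $\eps^2\int_{-\infty}^0\xi\eta\le1/4$. Start at time
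$s<0$ from $(\eps\xi(s),\eps\eta(s),0)$. As long as $t\le0$ and $|z|\le1/2$,
we obtain in turn $x,y\ge0$, then $z\ge0$, then $(x,y)\le\eps(\xi,\eta)$, and
finally
$$
z(t)+b\int_s^tz=\int_s^txy\le1/4.
$$
So these bounds persist up to $t=0$. Put $\theta(t)=\eps\exp(-2\int_s^tz)$.
Since $z\ge0$ and $\xi\le2\eta$, the pair $\theta(\xi,\eta)$ is a subsolution
of \eqref{coop}. Therefore $x(0)\ge\eps e^{-1/(2b)}$, whatever the value of
$s$. The initial data are bounded along some sequence $s\to-\infty$, so
$\A_{\sigma,b}(0)\ne\{0\}$.

(ii) Every point of the attractor lies on a bounded complete solution
$(x,y,z)$. We first show that this solution tends to $0$ as $t\to-\infty$.
Any limit of its translates towards $-\infty$ is a bounded complete solution
of \eqref{Lor} with $r\equiv1$. For that system $W=x^2/\sigma+y^2+z^2$
satisfies $W'=-2(x-y)^2-2bz^2$, and the origin is the only trajectory on
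which $W'\equiv0$. The $\alpha$-limit set of the limiting solution is
therefore the origin. As $W$ is non-increasing, that solution is zero, as
required.

Choose $T$ with $|z|\le1/2$ on $(-\infty,T]$. On this interval
$$
(xy)'+(1+\sigma)xy=\sigma y^2+(r-z)x^2\ge0.
$$
Integrating from $-\infty$ gives $xy\ge0$, and then $z'+bz\ge0$ gives
$z\ge0$. Comparison with multiples of $\pm(\xi,\eta)$ yields, for
$s\le t\le T$,
$$
(|x(t)|,|y(t)|)\le\mu(s)\,(\xi(t),\eta(t)),\qquad
\mu(s)=\max\Big\{\frac{|x(s)|}{\xi(s)},\frac{|y(s)|}{\eta(s)}\Big\}.
$$
The hypothesis gives $\liminf_{s\to-\infty}\mu(s)=0$. So $x=y=0$ on
$(-\infty,T]$. Then $z=0$ there too, since $z$ is bounded, and the solution
vanishes identically.
\end{proof}

For periodic $r$ let $\gamma(\sigma)$ be the mean value of $\sigma v$, that
is, the growth rate of $\xi$. The next lemma uses the classical stabilizing
effect of a parametric oscillation. The point is that the effect can be
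confined to a prescribed window of values of $\sigma$.

\begin{lemma}\label{window}
Let $1<\alpha<\beta$, and let $C\subseteq[1,\infty)\setminus\{\alpha,\beta\}$
be compact. There are smooth periodic functions $w$ of arbitrarily small
$C^1$ norm such that, for $r=1+w$ and some $g>0$ depending on $w$,
$$
\gamma\le-g\ \text{ on }C\cap(\alpha,\beta),\qquad
\gamma\ge g\ \text{ on }C\setminus(\alpha,\beta).
$$
\end{lemma}

\begin{proof}
Put $\omega=\sqrt{\alpha\beta-1}$ and
$$
\psi(\sigma)=\frac{\sigma}{2\big((1+\sigma)^2+\omega^2\big)}
=\frac1{2(2+\sigma+\alpha\beta/\sigma)}.
$$
Let $c=\psi(\alpha)=\psi(\beta)$. Then $\psi>c$ on $(\alpha,\beta)$ and
$\psi<c$ outside $[\alpha,\beta]$. Take $w=a\cos\omega t+ca^2$ with $a>0$
small. All estimates below are uniform for $\sigma\in C$.

Let $v_1$ be the periodic solution of $v_1'+(1+\sigma)v_1=\cos\omega t$. With
a bar denoting the mean, $\sigma\overline{v_1^2}=\psi(\sigma)$. We know that
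$v=O(a)$, and
$$
(v-av_1)'+(1+\sigma)(v-av_1)=ca^2-\sigma v^2,
$$
so $v=av_1+O(a^2)$. Averaging \eqref{ric} over a period gives
$$
(1+\sigma)\bar v=ca^2-\sigma\overline{v^2}=a^2\big(c-\psi(\sigma)\big)+O(a^3).
$$
Since $|c-\psi|$ has a positive lower bound on $C$, every sufficiently small
$a$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lorenz}]
We first construct open intervals $O_k\subseteq(1,\infty)$ and compact
intervals $J_k\subseteq O_k$, $k\ge1$, such that
\begin{equation}\label{cover}
\begin{aligned}
&\text{each $\sigma\in M$ lies in only finitely many $O_k$,}\\
&\text{each $\sigma\in(1,\infty)\setminus M$ lies in infinitely many $J_k$.}
\end{aligned}
\end{equation}
Write $M$ as an increasing union of relatively closed sets $F_n$. In each
component of $(1,\infty)\setminus F_n$ take a strictly increasing sequence
$(a_i)_{i\in\mathbb Z}$ that tends to the two ends, and form the pairs
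$[a_i,a_{i+1}]\subseteq(a_{i-1},a_{i+2})$. For fixed $n$ the compact
intervals cover $(1,\infty)\setminus F_n$, while the open ones miss $F_n$ and
cover no point more than three times. Listing the pairs for all $n$ in one
sequence gives \eqref{cover}.

Choose $\alpha,\beta\in O_k$ with $J_k\subseteq(\alpha,\beta)$ and apply
Lemma~\ref{window} with $C=J_k\cup([1,k]\setminus O_k)$. We obtain $w_k$, of
period $T_k$, with $|w_k|+|w_k'|\le2^{-k-2}$, and $g_k>0$, such that the
corresponding growth rate satisfies
$$
\gamma_k\le-g_k\ \text{ on }J_k,\qquad
\gamma_k\ge g_k\ \text{ on }[1,k]\setminus O_k.
$$
Put $c_k=2+T_k$. Define $t_0=0$ and $t_k=t_{k-1}-L_k$, where $L_k\ge3$ is so
large that
\begin{equation}\label{Lk}
g_kL_k\ge k\big(|t_{k-1}|+c_k+c_{k+1}+1\big)+|\log g_{k+1}|.
\end{equation}
Let $\chi_k\in C_c^\infty(t_k,t_{k-1})$ satisfy $0\le\chi_k\le1$,
$|\chi_k'|\le2$ and $\chi_k=1$ on $[t_k+1,t_{k-1}-1]$. Set
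$$
r=1+\sum_{k\ge1}\chi_kw_k.
$$
This function obeys the stated bounds and tends to $1$ as $t\to-\infty$.

Fix $\sigma>1$. Let $v$ and $\xi$ correspond to $r$, and let $v^{(k)}$ be the
periodic solution of \eqref{ric} that corresponds to $1+w_k$. We have
$|v-v^{(k)}|\le1/2$ everywhere, and
$|v-v^{(k)}|\le\frac12e^{-(t-t_k-1)}$ on $[t_k+1,t_{k-1}-1]$. So the integral
of $|v-v^{(k)}|$ over $[t_k,t_{k-1}]$ is less than $2$. The integral over any
interval of $v^{(k)}$ minus its mean is at most $T_k$ in modulus. By
\eqref{xi},
\begin{equation}\label{block}
\big|\log\xi(t)-\log\xi(t_{k-1})+\gamma_k(\sigma)(t_{k-1}-t)\big|
\le\sigma c_k\qquad\text{for }t\in[t_k,t_{k-1}].
\end{equation}
Also $|\log\xi(t_{k-1})|\le\sigma|t_{k-1}|$.

If $\sigma\notin M$, then $\sigma\in J_k$ for infinitely many $k\ge\sigma$.
For these $k$, \eqref{Lk} and \eqref{block} give $\xi(t_k)\ge1$. By
Lemma~\ref{crit}(ii), $\A_{\sigma,b}(t)=\{0\}$ for all $b$ and $t$.

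If $\sigma\in M$, then $\sigma\in[1,k]\setminus O_k$ for all large $k$. For
these $k$ the same inequalities give
$\log\xi(t_k)\le-k-kc_{k+1}-|\log g_{k+1}|$. Applying \eqref{block} on the
next interval, we find
$$
\int_{t_{k+1}}^{t_k}\xi^2\le
\frac{\xi(t_k)^2e^{2\sigma c_{k+1}}}{2g_{k+1}}\le e^{-2k}.
$$
By Lemma~\ref{crit}(i), $\A_{\sigma,b}(t)\ne\{0\}$ for all $b$ and $t$.

The complement of $M$ is dense, so every point of $M\times(0,\infty)$ is a
point of discontinuity. At any other point $\lambda_0$ of the region the
attractor is $\{0\}$. Lower semicontinuity holds there because every
attractor contains $0$. For upper semicontinuity, take the compact set $D$
from (L2$'$) near $\lambda_0$ and choose $s$ so that $S_{\lambda_0}(t,s)D$ is
close to $0$. Then use (L3$'$) and the inclusion
$\A_\lambda(t)\subseteq S_\lambda(t,s)D$.
\end{proof}

\subsection{The two-dimensional Navier--Stokes equations}

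Let $\Omega\subseteq\R^2$ be an open set, not necessarily bounded or smooth,
on which the Poincar\'e inequality $\|\nabla u\|^2\ge\kappa\|u\|^2$ holds for
$u\in H^1_0(\Omega)$ with some $\kappa>0$. Here $\|\cdot\|$ is the $L^2$
norm. Let $H$ and $V$ be the closures of the divergence-free test fields in
$L^2$ and $H^1_0$. In the usual notation \cite{Temam}, the Navier--Stokes
equations with no-slip boundary conditions are
\begin{equation}\label{NS}
u'+\nu Au+B(u,u)=f.
\end{equation}
For $f\in L^2_{\rm loc}(\R;V^*)$ they generate a process $S_{\nu,f}$ on $H$.
We use the following theorem of Caraballo, {\L}ukaszewicz and Real
\cite{CLRe}. Call a family $D(\cdot)$ tempered if
$e^{\nu\kappa s}\sup_{u\in D(s)}\|u\|^2\to0$ as $s\to-\infty$. If
$\int_{-\infty}^0e^{\nu\kappa s}\|f(s)\|_{V^*}^2\dd s<\infty$, then there is
a tempered invariant family of compact sets $\A_{\nu,f}(\cdot)$ that pullback
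attracts every tempered family.

For $R>0$ let
$$
\mathcal F_R=\Big\{f\in L^2_{\rm loc}(\R;V^*):
\sup_{t\in\R}\int_t^{t+1}\|f\|_{V^*}^2\le R^2\Big\},
$$
with the topology of \emph{weak} convergence in $L^2(-T,T;V^*)$ for every
$T$. This space is compact and metrizable.

\begin{theorem}\label{nse}
Let $\Lambda$ be a closed subset of $(0,\infty)\times\mathcal F_R$. There is
a residual, and hence dense, subset of $\Lambda$ at each point $(\nu_0,f_0)$
of which
$$
\sup_{|t|\le T}\Delta\big(\A_{\nu,f}(t),\A_{\nu_0,f_0}(t)\big)\to0
\qquad\text{as }(\nu,f)\to(\nu_0,f_0)\text{ in }\Lambda
$$
for every $T>0$, where $\Delta$ is formed with the norm of $H$.
\end{theorem}

\begin{proof}
We check the hypotheses of Corollary~\ref{reflexive}. The energy inequality
\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\|u\|^2+\nu\|\nabla u\|^2\le\nu^{-1}\|f\|_{V^*}^2
\end{equation}
gives
$$
\|u(t)\|^2\le e^{-\nu\kappa(t-s)}\|u(s)\|^2+\frac{R^2}{\nu(1-e^{-\nu\kappa})}.
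$$
As $\A_{\nu,f}(\cdot)$ is tempered and invariant, the last term bounds
$\|u\|^2$ on it at all times. A bounded invariant family lies in every closed
family that pullback attracts bounded sets, so $\A_{\nu,f}(\cdot)$ is the
pullback attractor in our sense. Thus (L1) holds, and (L2) holds locally.

Property \eqref{ww} follows by a standard argument; compare Rosa \cite{Rosa}.
Let $(\nu_n,f_n)\to(\nu,f)$ and $x_n\rightharpoonup x$ in $H$, and put
$u_n=S_{\nu_n,f_n}(\cdot,s)x_n$. By \eqref{energy}, $u_n$ is bounded in
$L^\infty(s,t;H)\cap L^2(s,t;V)$. Since
$\|B(u,u)\|_{V^*}\le c\|u\|\|\nabla u\|$, the derivatives $u_n'$ are bounded
in $L^2(s,t;V^*)$. A subsequence therefore converges weakly in $L^2(s,t;V)$
and in $H^1(s,t;V^*)$ to some $u$, and $u_n(\tau)\rightharpoonup u(\tau)$ in
$H$ for every $\tau\in[s,t]$.

On each disc $O$ compactly contained in $\Omega$, it follows that
$u_n\to u$ in $L^2(s,t;H^{-1}(O))$. By Ehrling's lemma the convergence holds
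in $L^2(s,t;L^2(O))$. We may thus pass to the limit in \eqref{NS} against
divergence-free test fields. Uniqueness gives $u=S_{\nu,f}(\cdot,s)x$, so the
whole sequence converges and \eqref{ww} holds.
\end{proof}

The corresponding result in \cite{HOR2} concerns bounded $C^2$ domains and
the norm topology of $L^\infty(\R;H)$. In the present setting upper
semicontinuity can really fail. Let $\Omega$ be a strip, let $u\ne0$ be a
small smooth divergence-free field with compact support in
$\Omega\times\R$, and define $f\in\mathcal F_R$ by \eqref{NS}. Translate $u$
and $f$ to infinity along the strip to obtain $u_n$ and $f_n$. Then $f_n\to0$
in $\mathcal F_R$ and $u_n(t)\in\A_{\nu,f_n}(t)$ with
$\|u_n(t)\|=\|u(t)\|$, whereas $\A_{\nu,0}(t)=\{0\}$. So no criterion that
forces upper semicontinuity everywhere applies to this family.

We do not know whether the exceptional set can have positive measure for the
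autonomous Lorenz system, or for the Navier--Stokes equations with a fixed
force and the viscosity as parameter.

\end{document}
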